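\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Wiener's lemma for Calder\'on--Zygmund operators]{Wiener's Lemma and Weighted Stability for Calder\'on--Zygmund Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{42B20, 47G10, 47A10, 42B35, 42C40}

\keywords{Calder\'on--Zygmund operator, Wiener's lemma, stability, left inverse, spectrum, Muckenhoupt weight, almost diagonal matrix, wavelet frame, bootstrap technique}

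\begin{abstract}
The inverse of a Calder\'on--Zygmund operator that is invertible on $L^2$ need not be a Calder\'on--Zygmund operator. We determine the exact obstruction in the algebra of Calder\'on--Zygmund operators with $T1=T^*1=0$. An element, or a finite column of elements, has a left inverse in this algebra if and only if it has stability on $H^1$, on $\BMO$ and on every $L^p$, $1<p<\infty$. This identifies the spectrum in the algebra, and it characterizes the wavelet frames that have a dual frame of molecules. For an arbitrary Calder\'on--Zygmund operator we prove that stability on all $L^p$ implies stability on all $L^p_w$ with Muckenhoupt weights $w$, together with a version for a limited range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\delta\le 1$, write $|x|:=\max_i|x_i|$ for $x\in\Rd$, and let $K$ be a function defined off the diagonal of $\Rd\times\Rd$ such that
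\begin{equation}\label{size.eq}
|K(x,y)|\le C|x-y|^{-d}
\end{equation}
and, whenever $|x-x'|\le |x-y|/2$,
\begin{equation}\label{smooth.eq}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\delta}{|x-y|^{d+\delta}}.
\end{equation}
A bounded operator $T$ on $L^2:=L^2(\Rd)$ is a {\em Calder\'on--Zygmund operator} of regularity $\delta$ if, for such a kernel,
\[
Tf(x)=\int_{\Rd}K(x,y)f(y)\,dy
\]
for every compactly supported $f\in L^2$ and almost every $x$ outside its support. The identity $I$ has kernel zero, so the operators $zI-T$, $z\in\CC$, are of the same type.

Let $\cC_\delta$ consist of the Calder\'on--Zygmund operators of regularity $\delta$ with $T1=T^*1=0$ in $\BMO$. This condition says that $T$ and $T^*$ are bounded on the Hardy space $H^1$. The union $\cC:=\bigcup_{\delta>0}\cC_\delta$ is a unital algebra, the {\em Calder\'on--Zygmund algebra} \cite[Chapters 7 and 8]{MC}. It contains the Riesz transforms, the Bessel potentials of imaginary order and the frame operators of smooth, well localized wavelet systems.

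\smallskip

Write $\langle f\rangle_Q$ for the average of $f$ over a cube $Q$. For $1<p<\infty$, a weight $w$ belongs to the Muckenhoupt class $A_p$ if
\[
A_p(w):=\sup_Q\,\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1}<\infty.
\]
It belongs to the reverse H\"older class $RH_\rho$, $1\le\rho<\infty$, if $\langle w^\rho\rangle_Q^{1/\rho}\le C\langle w\rangle_Q$ for all cubes $Q$. When $w\in A_p$, Calder\'on--Zygmund operators are bounded on the space $L^p_w$ with norm $\|f\|_{p,w}:=(\int|f|^pw)^{1/p}$, and the bound depends on $w$ only through an upper bound for $A_p(w)$ \cite{Duo}.

An operator $T$ has {\em stability} on a space $X$ if $\|f\|_X\le C\|Tf\|_X$ for all $f\in X$. For a column $T=(T_1,\dots,T_m)$ of operators we read $\|Tf\|_X$ as $\sum_i\|T_if\|_X$. Rim, Shin and Sun \cite{RSS} studied kernels with a mild, integrable singularity. They proved that stability of $zI-T$ on a single space $L^p_w$ then implies stability on all of them. At the critical singularity \eqref{size.eq} this principle breaks down, and Wiener's lemma fails with it. By examples of Tchamitchian and Lemari\'e \cite{Tch, MC}, an operator in $\cC$ may be invertible on $L^2$ while its inverse is unbounded on some $L^p$, and hence is not a Calder\'on--Zygmund operator.

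Our main result is that a loss of stability somewhere on the scale $H^1$, $L^p$, $\BMO$ is the only obstruction, even for one-sided inverses.

\begin{thm}\label{main.tm}
Let $0<\delta\le1$ and $T=(T_1,\dots,T_m)$ with $T_i\in\cC_\delta$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $T$ has stability on $H^1$, on $\BMO$ and on $L^p$ for every $1<p<\infty$.
\item[(ii)] There exist $S_1,\dots,S_m\in\cC$ with $S_1T_1+\dots+S_mT_m=I$.
\end{itemize}
Moreover, let $0<\gamma<\delta$. The operators $S_i$ can be chosen in $\cC_\epsilon$ for some $\epsilon>\gamma$ if and only if {\rm (i)} holds and $T$ has stability on the H\"older space $\dot B^s_{\infty,\infty}$ and on the Besov space $\dot B^{-s}_{1,1}$ for every $0<s\le\gamma$.
\end{thm}

No uniformity in $p$ is assumed in (i), and none of the spaces in (i) can be left out (Proposition \ref{example.prop1}). The theorem turns norm inequalities into pointwise kernel estimates, so all of Calder\'on--Zygmund theory applies to the left inverse. For instance, (i) implies
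\[
\|f\|_{L^{1,\infty}}\le C\|Tf\|_1\quad (f\in L^2)\qquad{\rm and}\qquad \|f\|_{2,w}\le CA_2(w)\|Tf\|_{2,w}\quad (f\in L^2_w),
\]
the latter by Hyt\"onen's theorem \cite{Hyt}. For two-sided inverses we obtain the following form of Wiener's lemma.

\begin{cor}\label{wiener.cor}
For $T\in\cC$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $T$ is invertible in $\cC$.
\item[(b)] $T$ is invertible on $H^1$, on $\BMO$ and on $L^p$ for every $1<p<\infty$.
\item[(c)] $T$ is invertible on $L^2$, and $T^{-1}$ and $(T^*)^{-1}$ are bounded on $H^1\cap L^2$ in the norm of $H^1$.
\end{itemize}
\end{cor}

Our second theorem requires neither cancellation nor information at the endpoints.

\begin{thm}\label{weighted.tm}
Let $T$ be a Calder\'on--Zygmund operator and $1\le p_-<p_+\le\infty$. If $T$ has stability on $L^q$ for every $q\in(p_-,p_+)$, then it has stability on $L^p_w$ for every $p\in(p_-,p_+)$ and every
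\begin{equation}\label{class.eq}
w\in A_{p/p_-}\cap RH_{(p_+/p)'}.
\end{equation}
The same is true with invertibility in place of stability.
\end{thm}

For $(p_-,p_+)=(1,\infty)$ the class \eqref{class.eq} is all of $A_p$. For any $p_\pm$, no further power weight from $A_p$ can be added to it; see the appendix.

As in \cite{RSS}, let $s_{p,w}(T)$ be the set of $z\in\CC$ for which $zI-T$ lacks stability on $L^p_w$, let $\sigma_{p,w}(T)$ be the spectrum on $L^p_w$, and drop $w$ when $w\equiv1$. By Theorem \ref{weighted.tm}, Muckenhoupt weights create no new spectrum:
\[
\bigcup_{1<p<\infty}\,\bigcup_{w\in A_p}s_{p,w}(T)=\bigcup_{1<p<\infty}s_p(T),
\]
and likewise with $\sigma$ in place of $s$. By Corollary \ref{wiener.cor}, the spectrum of $T\in\cC$ relative to the algebra $\cC$ is
\[
\sigma_{\cC}(T)=\sigma_{H^1}(T)\cup\sigma_{\BMO}(T)\cup\bigcup_{1<p<\infty}\sigma_p(T).
\]

\smallskip

We next state a consequence for frames. Let $\cD$ be the set of dyadic cubes $Q=2^{-j}(k+[0,1)^d)$, $j\in\ZZ$, $k\in\Zd$, and put $h_Q:=2^{-j}$ and $x_Q:=2^{-j}k$. A family $\{\varphi^i_Q:Q\in\cD,1\le i\le m\}$ is a {\em system of molecules} if each $\varphi^i_Q$ has integral zero and, for some $C,\epsilon>0$,
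\[
|\varphi^i_Q(x)|\le C\Big(1+\frac{|x-x_Q|}{h_Q}\Big)^{-d-\epsilon},\qquad
|\varphi^i_Q(x)-\varphi^i_Q(y)|\le C\Big(\frac{|x-y|}{h_Q}\Big)^{\epsilon}.
\]
Zero functions are allowed. After relabelling, this covers every wavelet system $\{\varphi(a^jx-bk)\}$, $a>1$, $b>0$, whose generator has integral zero and the above decay and regularity.

\begin{cor}\label{frame.cor}
Let $\{\varphi^i_Q\}$ be a system of molecules. There is a system of molecules $\{\tilde\varphi^i_Q\}$ with
\[
f=\sum_{Q,i}|Q|^{-1}\langle f,\varphi^i_Q\rangle\tilde\varphi^i_Q\quad{\rm for\ all}\ f\in L^2
\]
if and only if for every $1\le p\le\infty$ there is a constant $C_p$ with
\[
\|f\|_{\dot B^0_{p,p}}\le C_p\big\|\big(|Q|^{1/p-1}\langle f,\varphi^i_Q\rangle\big)_{Q,i}\big\|_{\ell^p}\quad{\rm for\ all}\ f\in L^2\cap\dot B^0_{p,p}.
\]
\end{cor}

For localized matrices indexed by $\Zd$ or by a doubling space, stability on one $\ell^p$ already gives a localized left inverse \cite{ABK, SS, Tes}. Weighted and quantitative versions are in \cite{FSS2}, and Wiener's lemma for operators of Bessel potential type is in \cite{FSS1}. These are the closest models for Theorem \ref{main.tm}. They rely on polynomial growth of the index set, and Omland \cite{Oml} has recently shown that polynomial growth is necessary for Wiener's lemma in the $\ell^1$-algebra of a finitely generated group. Our index set $\cD$ is a net in hyperbolic space and grows exponentially. The usual left inverse $(T^*T)^{-1}T^*$ is also unavailable, since it can lie outside $\cC$ even when (ii) holds (Proposition \ref{example.prop2}). The kernels of \cite{RSS} need not satisfy \eqref{smooth.eq}, so Theorem \ref{weighted.tm} does not formally contain the theorem proved there.

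To our knowledge, inverses were previously known to be Calder\'on--Zygmund operators only in the presence of extra structure, such as translation invariance \cite{CZ, Chr}, or close to the identity, where a Neumann series converges. Perturbation arguments of the latter kind give dual molecules for sufficiently dense frames \cite{RVV}. Sufficient conditions for wavelet frame operators to be invertible on $H^1$, $L^p$ and $\BMO$ are given in \cite{BL}. The interpolation theorems of \cite{Shn, KM} carry invertibility to nearby exponents, but give no kernel estimates.

We borrow several techniques. Commuting with cutoffs and moving the exponent in small steps follows \cite{ABK, RSS, SS, Tes}. The passage from a Liouville property to an inequality is the compactness argument of limit operator theory \cite{RRS}. The proof of Theorem \ref{weighted.tm} uses the conjugation trick of \cite{CRW}, a weight built from the maximal function as in \cite{Lew}, a gluing argument of Wolff type \cite{Wol} (see \cite{Kis} for $K$-closed couples), and the good-$\lambda$ method of \cite{CP, She, AM}.

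\smallskip

Section \ref{pre.section} collects facts on almost diagonal matrices. Theorem \ref{main.tm} and its two corollaries are proved in Section \ref{left.section}, and Theorem \ref{weighted.tm} in Section \ref{weighted.section}, which can be read independently. The appendix contains the examples.

\smallskip

Throughout, $p'$ is the conjugate exponent, $\one_E$ is the indicator of $E$, and $kQ$ is the concentric $k$-fold dilate of a cube $Q$. We write $M$ for the uncentered maximal operator over cubes and $M_rf:=(M|f|^r)^{1/r}$. On $\CC^n$ and on finite matrices, $|\cdot|$ denotes the Euclidean norm and the operator norm. The set of dyadic cubes of side $2^{-j}$ is $\cD_j$, and $Q_0:=[0,1)^d$. The value of $C$ may change from line to line.

\section{Preliminary}\label{pre.section}

This section reduces Theorem \ref{main.tm} to a problem about matrices. The first two subsections recall the boundedness of almost diagonal matrices and their relation to the algebra $\cC$. The third shows that stability survives conjugation by a weight that varies slowly with the scale. The fourth uses this to replace square function norms by weighted $\ell^p$ norms.

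For $Q,P\in\cD$ and $\epsilon>0$ put
\[
D(Q,P):=h_Q+h_P+|x_Q-x_P|,\qquad
\omega_\epsilon(Q,P):=\frac{h_P^d\min(h_Q,h_P)^\epsilon}{D(Q,P)^{d+\epsilon}},
\]
and let $\Omega_\epsilon$ be the matrix with entries $\omega_\epsilon(Q,P)$. The class $\cM_\epsilon$ of {\em almost diagonal matrices} consists of all $A=(A(Q,P))_{Q,P\in\cD}$ with $|A(Q,P)|\le C\omega_\epsilon(Q,P)$. The entries $A(Q,P)$ are complex matrices of one fixed size, not necessarily square. For fixed $P$ and $\theta>0$, only finitely many $Q$ satisfy $\min(h_Q,h_P)\ge\theta D(Q,P)$. Hence, for $\kappa<\delta$,
\begin{equation}\label{vanish.eq}
\omega_\delta(Q,P)/\omega_\kappa(Q,P)\to0
\end{equation}
when one of the two cubes is fixed and the other leaves every finite set.

For a sequence $u:\cD\to\CC^n$, $1\le p\le\infty$ and $t\in{\mathbb R}$, define
\[
\|u\|_{(p,t)}:=\big\|(h_Q^t|u(Q)|)_{Q\in\cD}\big\|_{\ell^p}.
\]
The square function norms are
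\[
\|u\|_{F_p}:=\Big\|\Big(\sum_Q|u(Q)|^2\one_Q\Big)^{1/2}\Big\|_p\ \ (p<\infty),\qquad
\|u\|_{F_\infty}:=\sup_{P\in\cD}\Big(\sum_{Q\subset P}\frac{|Q|}{|P|}|u(Q)|^2\Big)^{1/2}.
\]
A matrix $A$ has {\em stability} for one of these norms, with constant $c$, if $\|u\|\le c\|Au\|$ for all finitely supported $u$.

\subsection{Boundedness of almost diagonal matrices}

\begin{prop}\label{bounded.prop}
Let $\epsilon>0$ and $1\le p\le\infty$.
\begin{itemize}
\item[(i)] $\Omega_\epsilon$ is bounded for $\|\cdot\|_{F_p}$, and for $\|\cdot\|_{(p,t)}$ whenever $|t-d/p|<\epsilon$.
\item[(ii)] If $\gamma>\epsilon$, then $\Omega_\epsilon\Omega_\gamma\le C\Omega_\epsilon$ entrywise.
\end{itemize}
\end{prop}

\begin{proof}
Both parts are standard. The statement on $F_p$ is \cite[Theorem 3.3]{FJ} for $p<\infty$, and follows by duality from the case $p=1$ when $p=\infty$. We verify the rest in our normalization.

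For $Q\in\cD_i$ we have $\sum_{P\in\cD_j}\omega_\epsilon(Q,P)\le C2^{-\epsilon|i-j|}$. Also $h_Q^d\omega_\epsilon(Q,P)$ is symmetric in $Q$ and $P$. By Schur's test, the block of $\Omega_\epsilon$ from $\cD_j$ to $\cD_i$ has norm at most $C2^{-(\epsilon-|t-d/p|)|i-j|}$ for $\|\cdot\|_{(p,t)}$. Young's inequality on $\ZZ$ gives (i).

For (ii), put $\phi_a(x):=a^\epsilon(a+|x|)^{-d-\epsilon}$. Let $Q\in\cD_i$, $R\in\cD_k$ and $P\in\cD_j$, and set $a:=\max(h_Q,h_R)$, $b:=\max(h_R,h_P)$ and $z:=x_Q-x_P$. Then
\[
\omega_\epsilon(Q,R)\omega_\gamma(R,P)\le h_P^d\,2^{-\epsilon|i-k|-\gamma|k-j|}\,h_R^d\phi_a(x_Q-x_R)\phi_b(x_R-x_P).
\]
One of the last two factors is at most $C\phi_{\max(a,b)}(z)$. If $|z|\le\max(a,b)$, it is the one with the larger index, and otherwise it is one whose argument has length at least $|z|/2$. Either factor, multiplied by $h_R^d$, has a bounded sum over $R\in\cD_k$.

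Write $\max(a,b)=2^nL$ with $L:=\max(h_Q,h_P)$ and $n\ge0$. Then $\phi_{2^nL}\le2^{n\epsilon}\phi_L$ and $|i-k|+|k-j|\ge|i-j|+2n$. So the sum over all $R$ is at most
\[
Ch_P^d\,2^{-\epsilon|i-j|}\phi_L(z)\sum_k2^{-(\gamma-\epsilon)|k-j|}\le C\omega_\epsilon(Q,P).\qedhere
\]
\end{proof}

\subsection{Discretization of Calder\'on--Zygmund operators}

Fix real, compactly supported orthonormal wavelets $\psi^e$, $1\le e<2^d$, of class $C^2$. Put $\psi^e_Q(x):=\psi^e((x-x_Q)/h_Q)$ and
\[
Wf(Q):=\big(|Q|^{-1}\langle f,\psi^e_Q\rangle\big)_{1\le e<2^d}.
\]
The {\em matrix} of an operator $T$ is $WTW^{-1}$. We quote the following results from \cite[Chapters 5 and 6]{Mey} and \cite[Chapter 8]{MC}; see also \cite{FJ}.

\begin{prop}\label{discrete.prop}
\begin{itemize}
\item[(i)] The norms of $f$ in $H^1$, $L^p$ $(1<p<\infty)$ and $\BMO$ are equivalent to $\|Wf\|_{F_1}$, $\|Wf\|_{F_p}$ and $\|Wf\|_{F_\infty}$ respectively. For $|s|<1$ and $1\le p\le\infty$, the norm of $f$ in $\dot B^s_{p,p}$ is equivalent to $\|Wf\|_{(p,d/p-s)}$.
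\item[(ii)] Let $0<\epsilon<\delta\le1$. The matrix of an operator in $\cC_\delta$ belongs to $\cM_\epsilon$. Every element of $\cM_\delta$ with square entries of size $2^d-1$ is the matrix of an operator in $\cC_\epsilon$.
\item[(iii)] A family $\{\varphi^i_Q\}$ in $L^2$ is a system of molecules if and only if the matrix with entries $A(Q,P)=(|Q|^{-1}\langle\psi^e_P,\varphi^i_Q\rangle)_{i,e}$ belongs to $\cM_\epsilon$ for some $\epsilon>0$.
\end{itemize}
\end{prop}

In particular, an operator in $\cC_\delta$ acts boundedly, through its matrix, on $H^1$, $L^p$, $\BMO$ and $\dot B^s_{p,p}$ for $|s|<\delta$.

\subsection{Conjugation by slowly varying weights}

\begin{prop}\label{conjugation.prop}
Let $\|\cdot\|$ be one of the norms $\|\cdot\|_{F_p}$, or one of the norms $\|\cdot\|_{(p,t)}$ with $|t-d/p|<\delta$. Suppose that $|B(Q,P)|\le C_0\omega_\delta(Q,P)$ and that $B$ has stability for $\|\cdot\|$ with constant $c$. Then there is $\eta_0>0$, depending only on $d,\delta,C_0,c$ and the norm, with the following property. If $\mu:\cD\to(0,\infty)$ satisfies
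\[
\mu(Q)\le2^{\eta_0|i-j|}\mu(P)\quad{\rm for\ all}\ Q\in\cD_i,\ P\in\cD_j,\ i,j\in\ZZ,
\]
and $\mu u$ is a limit in $\|\cdot\|$ of finitely supported sequences, then
\[
\|\mu u\|\le2c\|\mu Bu\|.
\]
\end{prop}

\begin{proof}
Choose $0<\kappa<\delta$ such that $\Omega_\kappa$ is bounded for $\|\cdot\|$, and let $\eta_0\le\delta-\kappa$. With $y:=\mu u$ we have $By=\mu Bu+Ey$, where $E(Q,P)=(1-\mu(Q)/\mu(P))B(Q,P)$. Since
\[
\Big|1-\frac{\mu(Q)}{\mu(P)}\Big|\le2^{\eta_0|i-j|}-1\le\frac{\eta_0}{\delta-\kappa}2^{(\delta-\kappa)|i-j|},
\]
we get $|E(Q,P)|\le C_0\eta_0(\delta-\kappa)^{-1}\omega_\kappa(Q,P)$. Thus all the series converge absolutely, and $E$ has norm at most $1/(2c)$ if $\eta_0$ is small. As $B$ is bounded, the inequality $\|y\|\le c\|By\|$ extends to limits of finitely supported sequences. Hence $\|y\|\le c\|\mu Bu\|+\|y\|/2$.
\end{proof}

\subsection{From square function norms to weighted $\ell^p$ norms}

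\begin{prop}\label{transfer.prop}
Let $A\in\cM_\delta$ and $1\le p\le\infty$. If $A$ has stability for $\|\cdot\|_{F_p}$, then it has stability for $\|\cdot\|_{(p,d/p)}$.
\end{prop}

\begin{proof}
Let $u$ be finitely supported, and let $u_j$ be its restriction to $\cD_j$. The two norms agree on sequences supported in a single $\cD_j$. Apply Proposition \ref{conjugation.prop} with $\mu:=2^{-\eta_0|i-j|}$ on $\cD_i$, $i\in\ZZ$. This gives
\[
\|u_j\|_{(p,d/p)}\le\|\mu u\|_{F_p}\le2c\sum_i2^{-\eta_0|i-j|}\|(Au)_i\|_{(p,d/p)}.
\]
Now take the $\ell^p$ norm in $j$.
\end{proof}

\section{Left inverses of Calder\'on--Zygmund operators}\label{left.section}

We arrange the relevant norms on a line. Put
\[
p(t):=\begin{cases}\infty,&t\le0,\\ d/t,&0<t<d,\\ 1,&t\ge d,\end{cases}
\qquad{\rm and}\qquad \|u\|_{(t)}:=\|u\|_{(p(t),t)}.
\]
Theorem \ref{main.tm} will follow from its matrix form.

\begin{thm}\label{matrix.tm}
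Let $0\le\gamma_0<\delta\le1$ and $A\in\cM_\delta$. Then $A$ has stability for $\|\cdot\|_{(t)}$ for every $t\in[-\gamma_0,d+\gamma_0]$ if and only if there exist $\epsilon>\gamma_0$ and $S\in\cM_\epsilon$ with $SA=I$.
\end{thm}

The proof rests on three lemmas. To state them, fix $0<\gamma<\delta\le1$, a constant $C_0$, a positive function $c$ on $[-\gamma,d+\gamma]$, and a size for the matrix entries. Let $\cK$ be the set of all matrices $B$ such that $|B(Q,P)|\le C_0\omega_\delta(Q,P)$ and $B$ has stability for $\|\cdot\|_{(t)}$ with constant $c(t)$ for every $t\in[-\gamma,d+\gamma]$. Put $r_P:=h_P+|x_P|$, so that $D(Q_0,P)=1+r_P$, and define
\[
N(u):=\sum_P\omega_\gamma(Q_0,P)|u(P)|,\qquad
N_a(u):=\sum_P\frac{h_P^d\min(1,h_P)^a}{(1+r_P)^{d+\delta}}|u(P)|
\]
for $a\in\{0,\gamma\}$. Then $N_\gamma(u)\le N(u)$. Since $\omega_\delta(Q,P)\le C_Q\omega_\delta(Q_0,P)$, the series defining $Bu$ converge absolutely whenever $N_\gamma(u)<\infty$.

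The first lemma is an interior regularity estimate, the second is a Liouville theorem, and the third is a quantitative form of the second.

\begin{lem}\label{left.lem1}
There is a constant $C$ such that, if $B\in\cK$, $N_\gamma(u)<\infty$ and $Bu=0$, then
\begin{equation}\label{interior.eq}
\sum_{r_P\le1}h_P^d|u(P)|\le CN_\gamma(u)\qquad{\rm and}\qquad
\sup_{r_P\le1}h_P^{-\gamma}|u(P)|\le CN_0(u).
\end{equation}
\end{lem}

\begin{lem}\label{left.lem2}
If $B\in\cK$, $N(u)<\infty$ and $Bu=0$, then $u=0$.
\end{lem}

\begin{lem}\label{left.lem3}
For every $\theta>0$ there is a constant $C_\theta$ such that
\[
|u(Q_0)|\le C_\theta N(Bu)+\theta N(u)
\]
for all $B\in\cK$ and all finitely supported $u$.
\end{lem}

Taking these lemmas for granted, we prove the theorems and corollaries.

\begin{proof}[Proof of Theorem \ref{matrix.tm}]
If $S$ exists, stability follows from Proposition \ref{bounded.prop}(i).

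Conversely, assume stability on $[-\gamma_0,d+\gamma_0]$. Apply Proposition \ref{conjugation.prop} at the two endpoints with $\mu(Q)=h_Q^{\pm\eta}$ and $\eta$ small. It shows that $A$ has stability for $\|\cdot\|_{(t)}$, with constants $c(t)$, on a larger interval $[-\gamma,d+\gamma]$, where $\gamma_0<\gamma<\delta$. Define $\cK$ with this $\gamma$, this function $c$, and
$C_0:=2^{d+1}\sup_{Q,P}|A(Q,P)|/\omega_\delta(Q,P)$.

We first move Lemma \ref{left.lem3} from $Q_0$ to an arbitrary cube $R=2^{-j_0}(k_0+[0,1)^d)$. Label dyadic cubes by their pairs $(j,k)$, and define a bijection of $\cD$ by
\[
\pi(j,k):=(j+j_0,\,k+\lfloor2^jk_0\rfloor),
\]
where the integer part is taken in each coordinate. Then $\pi Q_0=R$ and $h_{\pi P}=h_Rh_P$. Moreover $x_{\pi P}=h_R(x_P+k_0-h_P\xi_P)$ with $\xi_P\in[0,1)^d$. Therefore $D(\pi Q,\pi P)/(h_RD(Q,P))\in[1/2,2]$, and
\begin{equation}\label{recenter.eq}
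2^{-d-1}\le\frac{\omega_\epsilon(\pi Q,\pi P)}{\omega_\epsilon(Q,P)}\le2^{d+1}\quad{\rm for}\ 0<\epsilon\le1.
\end{equation}
Composition with $\pi$ multiplies each norm $\|\cdot\|_{(t)}$ by a constant. So the matrix $(A(\pi Q,\pi P))_{Q,P}$ belongs to $\cK$. Apply Lemma \ref{left.lem3} to this matrix and to $u\circ\pi$, and use \eqref{recenter.eq}. As $R$ is arbitrary, we obtain the pointwise inequality
\[
|u|\le2^{d+1}\big(C_\theta\,\Omega_\gamma|Au|+\theta\,\Omega_\gamma|u|\big)
\]
for every finitely supported $u$.

Fix $\epsilon\in(\gamma_0,\gamma)$ and apply $\Omega_\epsilon$ to both sides. Proposition \ref{bounded.prop}(ii) gives
\[
\Omega_\epsilon|u|\le C_1\big(C_\theta\,\Omega_\epsilon|Au|+\theta\,\Omega_\epsilon|u|\big),
\]
where $C_1$ does not depend on $\theta$ and all terms are finite. Take $\theta=1/(2C_1)$. Since $\omega_\epsilon(Q,Q)=2^{-d-\epsilon}$, it follows that
\begin{equation}\label{green.eq}
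|u(Q)|\le C\sum_P\omega_\epsilon(Q,P)|Au(P)|\quad{\rm for\ all}\ Q\in\cD.
\end{equation}

Now fix $Q$. The sequences $Au$, with $u$ finitely supported, form a subspace of the $\ell^1$ space with weight $\omega_\epsilon(Q,\cdot)$. By \eqref{green.eq}, each coordinate of the map $Au\mapsto u(Q)$ is a well-defined functional of norm at most $C$ on this subspace. The Hahn--Banach theorem provides matrices $S(Q,P)$ such that
\[
|S(Q,P)|\le C\omega_\epsilon(Q,P)\qquad{\rm and}\qquad u(Q)=\sum_PS(Q,P)Au(P).
\]
The constant is independent of $Q$. Hence $S\in\cM_\epsilon$ and $SA=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.tm}]
We treat both assertions together by allowing $\gamma=0$. If $\sum_iS_iT_i=I$ with $S_i\in\cC_\epsilon$ and $\epsilon>\gamma$, then the $S_i$ are bounded on all the listed spaces, and $T$ has stability on them.

For the converse we use the stability inequalities only for finite linear combinations of wavelets. Take $\delta_1\in(\gamma,\delta)$, and let $A\in\cM_{\delta_1}$ be the column formed by the matrices of $T_1,\dots,T_m$. By (i) and Propositions \ref{discrete.prop} and \ref{transfer.prop}, $A$ has stability for $\|\cdot\|_{(t)}$ when $0\le t\le d$. The spaces $\dot B^s_{\infty,\infty}$ and $\dot B^{-s}_{1,1}$ supply the values $t=-s$ and $t=d+s$. Theorem \ref{matrix.tm} gives a left inverse of $A$ in $\cM_{\epsilon_1}$ with $\gamma<\epsilon_1\le1$. By Proposition \ref{discrete.prop}(ii), it is a row of matrices of operators $S_i\in\cC_\epsilon$, for any $\epsilon\in(\gamma,\epsilon_1)$. The identity $\sum_iS_iT_i=I$ holds on every wavelet, and hence on $L^2$.
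\end{proof}

\begin{proof}[Proof of Corollary \ref{wiener.cor}]
Statement (a) implies (b) and (c), since $\cC$ acts on all these spaces and is closed under adjoints.

Under (c), interpolation between $H^1$ and $L^2$ and duality give $\|T^{-1}g\|_X\le C_X\|g\|_X$ for $g\in L^2\cap X$, where $X$ is any of $H^1$, $L^p$, $\BMO$. We may take $g=Tf$ with $f$ a finite linear combination of wavelets. So under either (b) or (c), the preceding proof yields $S\in\cC$ with $ST=I$. As $T$ is invertible on $L^2$, we have $S=T^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frame.cor}]
Let $A$ be the matrix in Proposition \ref{discrete.prop}(iii). For $f\in L^2$, the sequence $AWf$ consists of the coefficients $|Q|^{-1}\langle f,\varphi^i_Q\rangle$. Recall that $h_Q^d\omega_\epsilon(Q,P)$ is symmetric. Proposition \ref{discrete.prop}(iii) therefore shows that $\{\tilde\varphi^i_P\}$ is a system of molecules exactly when the matrix $S$ with columns $W\tilde\varphi^i_P$ lies in some $\cM_\epsilon$. In that case the reconstruction formula is equivalent to $SA=I$.

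If $SA=I$, the stated inequalities follow from Propositions \ref{bounded.prop}(i) and \ref{discrete.prop}(i). Conversely, these inequalities give stability of $A$ for $\|\cdot\|_{(t)}$, $0\le t\le d$, and Theorem \ref{matrix.tm} with $\gamma_0=0$ provides $S$.
\end{proof}

\subsection{Proof of Lemma \ref{left.lem1}}

The two estimates are proved together. Take $a=\gamma$ and $J=[d,d+\gamma]$ for the first, and $a=0$ and $J=[-\gamma,d]$ for the second. We may assume that $N_a(u)<\infty$. In both cases,
\begin{equation}\label{range.eq}
|t-d/p(t)|\le\gamma\quad{\rm and}\quad d/p(t)-t\le\gamma-a\qquad{\rm for}\ t\in J.
\end{equation}
For $R\ge1$, let $\one_R$ be the indicator of $\{P:r_P\le R\}$. All constants below are independent of $B\in\cK$ and of $u$.

\smallskip

{\bf Claim}: {\em For every $t\in J$ there is $\eta=\eta(t)>0$ such that, with $p=p(t)$,
\begin{equation}\label{claim.eq}
\|\one_Ru\|_{(p,t-\eta)}\le C_{t,R}\big(\|\one_{R+2}u\|_{(p,t+\eta)}+N_a(u)\big)\quad{\rm for\ all}\ R\ge1.
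\end{equation}}

We first deduce the lemma from the Claim. There is a finite chain
\[
\max J=t_0>t_1>\dots>t_n=\min J\quad{\rm with}\quad t_{k-1}-\eta(t_{k-1})\le t_k+\eta(t_k).
\]
To see this, let $t_*$ be the infimum of the points of $J$ that can be reached from $t_0$ by such steps. Some reachable point lies within $\eta(t_*)$ of $t_*$, so $t_*$ is reachable. All points of $J$ slightly below $t_*$ are then reachable too, and therefore $t_*=\min J$.

Write $p_k=p(t_k)$ and $\eta_k=\eta(t_k)$. Since $t_0=d+a$ and $p_0=1$, we have $\|\one_Ru\|_{(p_0,t_0+\eta_0)}\le C_RN_a(u)$. Since $p_k\ge p_{k-1}$, and $h_P\le R$ on the support of $\one_R$, we also have
\[
\|\one_Ru\|_{(p_k,t_k+\eta_k)}\le C_R\|\one_Ru\|_{(p_{k-1},t_{k-1}-\eta_{k-1})}.
\]
By \eqref{claim.eq} and induction on $k$, it follows that $\|\one_Ru\|_{(p_k,t_k-\eta_k)}\le C_RN_a(u)$ for all $k$ and all $R\ge1$. The case $k=n$, $R=1$ gives \eqref{interior.eq}.

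\smallskip

We turn to the Claim. Let $\eta_0$ be given by Proposition \ref{conjugation.prop} for the norm $\|\cdot\|_{(t)}$. Choose $\eta>0$ with $2\eta\le\eta_0$ and $3\eta<\delta-\gamma$. Put $v:=\one_{R+2}u$; we may assume that $\|v\|_{(p,t+\eta)}<\infty$. Let
\[
\chi(P):=\min\big(1,\max(0,R+1-r_P)\big).
\]
Because $\chi u=\chi v$ and $Bu=0$,
\begin{equation}\label{cutoff.eq}
B(\chi u)=(B\chi-\chi B)v-\chi B(u-v).
\end{equation}

We have $|\chi(P)-\chi(Q)|\le\min(1,D(Q,P))\le D(Q,P)^{2\eta}$. So the entries of $B\chi-\chi B$ are bounded by $C_0\omega_{\delta-2\eta}(Q,P)h_P^{2\eta}$. By \eqref{range.eq}, $|t-\eta-d/p|\le\gamma+\eta<\delta-2\eta$. Proposition \ref{bounded.prop}(i) now gives
\begin{equation}\label{near.eq}
\|(B\chi-\chi B)v\|_{(p,t-\eta)}\le C\|v\|_{(p,t+\eta)}.
\end{equation}

If $r_Q\le R+1$ and $r_P>R+2$, then $D(Q,P)\ge r_P-r_Q\ge(1+r_P)/(R+3)$ and $\min(h_Q,h_P)^\delta\le C_Rh_Q^{\delta-a}\min(1,h_P)^a$. Hence
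\[
|\chi B(u-v)(Q)|\le C_R\,\one_{R+1}(Q)\,h_Q^{\delta-a}N_a(u).
\]
A cube with $r_Q\le R+1$ has side $h\le R+1$, and there are at most $C_Rh^{-d}$ such cubes of side $h$. By \eqref{range.eq}, the exponent $\delta-a+t-\eta-d/p$ is at least $\delta-\gamma-\eta>0$. Summing over the dyadic values of $h$, we get
\begin{equation}\label{far.eq}
\|\chi B(u-v)\|_{(p,t-\eta)}\le C_RN_a(u).
\end{equation}

We do not yet know that $\|\chi u\|_{(p,t-\eta)}$ is finite, so we truncate the weight. For $\tau>0$ put
\[
\mu_\tau(P):=h_P^{-\eta}\min(1,h_P/\tau)^{3\eta}.
\]
This weight is admissible in Proposition \ref{conjugation.prop}, because $2\eta\le\eta_0$. For $h>0$, the part of $\mu_\tau\chi u$ on cubes of side at least $h$ is finitely supported. The remaining part has $\|\cdot\|_{(t)}$-norm at most $\tau^{-3\eta}h^\eta\|v\|_{(p,t+\eta)}$, which tends to zero with $h$. So the proposition applies, and
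\[
\|\mu_\tau\chi u\|_{(t)}\le2c(t)\|\mu_\tau B(\chi u)\|_{(t)}\le2c(t)\|B(\chi u)\|_{(p,t-\eta)}.
\]
As $\tau\downarrow0$, the left side increases to $\|\chi u\|_{(p,t-\eta)}$. Together with \eqref{cutoff.eq}--\eqref{far.eq}, this proves \eqref{claim.eq}. \qed

\subsection{Proof of Lemma \ref{left.lem2}}

Let $R=2^n$ with $n\ge0$, and let $u^R(P):=u(\{Rx:x\in P\})$. The dilation $x\mapsto Rx$ permutes $\cD$, preserves $\omega_\delta$, and multiplies each norm $\|\cdot\|_{(t)}$ by a constant. Thus $u^R$ is annihilated by another element of $\cK$. Since $\gamma<\delta$,
\[
N_\gamma(u^R)\le R^\gamma\sum_P\frac{h_P^d\min(1,h_P/R)^\gamma}{(R+r_P)^{d+\gamma}}|u(P)|.
\]
Each term of the sum is at most $\omega_\gamma(Q_0,P)|u(P)|$ and tends to zero as $R\to\infty$. Hence $N_\gamma(u^R)=o(R^\gamma)$. The first estimate in \eqref{interior.eq}, applied to $u^R$, gives
\[
G(R):=R^{-d}\sum_{r_P\le R}h_P^d|u(P)|=o(R^\gamma).
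\]
Grouping the cubes according to the size of $r_P$, and using $\gamma<\delta$ again, we find
\[
N_0(u^R)\le C\sum_{k\ge0}2^{-k\delta}G(2^kR)=o(R^\gamma).
\]
For a fixed cube $P$ and $R\ge r_P$, the second estimate in \eqref{interior.eq} now yields
\[
|u(P)|\le C(h_P/R)^\gamma N_0(u^R).
\]
The right side tends to zero as $R\to\infty$. \qed

\subsection{Proof of Lemma \ref{left.lem3}}

Suppose that the lemma fails for some $\theta$. Then there are $B_n\in\cK$ and finitely supported $u_n$ with
\[
|u_n(Q_0)|=1,\qquad N(u_n)\le1/\theta,\qquad N(B_nu_n)\to0.
\]
After passing to a subsequence, $B_n\to B$ and $u_n\to u$ entrywise. Then $|u(Q_0)|=1$, and $N(u)\le1/\theta$ by Fatou's lemma.

We check that $B\in\cK$. The bound on the entries is clear. Let $y$ be finitely supported and $\gamma<\kappa<\delta$. The sequence $\Omega_\kappa|y|$ has finite norm $\|\cdot\|_{(t)}$ for each $t\in[-\gamma,d+\gamma]$. By \eqref{vanish.eq}, outside a large finite set all the sequences $|B_ny|$ are bounded by an arbitrarily small multiple of $\Omega_\kappa|y|$. So $\|B_ny-By\|_{(t)}\to0$, and the stability inequalities pass to the limit.

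Next fix $Q$. By \eqref{vanish.eq}, the ratio $\omega_\delta(Q,P)/\omega_\gamma(Q_0,P)$ tends to zero as $P$ leaves finite sets. Since $N(u_n)\le1/\theta$, the tails of the series $\sum_PB_n(Q,P)u_n(P)$ are small uniformly in $n$. Hence $Bu(Q)=\lim_nB_nu_n(Q)=0$. Lemma \ref{left.lem2} gives $u=0$, which contradicts $|u(Q_0)|=1$. \qed

\section{Stability of Calder\'on--Zygmund operators on weighted spaces}\label{weighted.section}

In this section $T$ is an arbitrary Calder\'on--Zygmund operator. No left inverse is at hand, and the following property takes its place. For $1<r<s<\infty$, we say that $T$ {\em splits} $(r,s)$ if there is a constant $C$ such that, for all $a,b>0$ and $u\in L^r+L^s$,
\[
Tu=f_1+f_2,\qquad\|f_1\|_r\le a,\qquad\|f_2\|_s\le b
\]
implies the existence of a decomposition
\[
u=u_1+u_2,\qquad\|u_1\|_r\le Ca,\qquad\|u_2\|_s\le Cb.
\]
Operator norms, stability constants and splitting constants are unchanged when Lebesgue measure is replaced by a constant multiple of itself. Since $r\ne s$, we can therefore arrange that $a=b=1$ by rescaling both $u$ and the measure.

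Again we begin by stating three lemmas.

\begin{lem}\label{weighted.lem1}
If $T$ has stability on $L^q$, where $1<q<\infty$, then $T$ splits $(q-\epsilon,q+\epsilon)$ for all sufficiently small $\epsilon>0$.
\end{lem}

\begin{lem}\label{weighted.lem2}
Let $1<r<\tilde r<q<\tilde s<s<\infty$. If $T$ splits $(r,\tilde s)$ and $(\tilde r,s)$ and has stability on $L^q$, then $T$ splits $(r,s)$.
\end{lem}

\begin{lem}\label{weighted.lem3}
Let $1<r=s_0<s_1<\dots<s_n=s$ with $s_k-s_{k-1}<1/d$, and suppose that $T$ splits $(r,s_k)$ for $1\le k\le n$. Let $u$ be bounded with compact support, and let $0<a\le b$. If a cube $Q$ contains a point where $M_r(Tu)\le a$ and a point where $M_ru\le b$, then
\[
u\one_Q=u_1+u_2,\qquad\|u_1\|_r\le Ca|Q|^{1/r},\qquad\|u_2\|_s\le Cb|Q|^{1/s},
\]
with $C$ independent of $u,a,b$ and $Q$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{weighted.tm}]
The Muckenhoupt and reverse H\"older conditions are self-improving \cite[Section 2]{AM}. So there are exponents $p_-<r_*<p<s_*<p_+$ with $w\in A_{p/r_*}\cap RH_{(s_*/p)'}$.

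By Lemma \ref{weighted.lem1}, we can cover $[r_*,s_*]$ by finitely many intervals $(r_k,s_k)\subset(p_-,p_+)$, $1\le k\le n$, of length less than $1/d$, such that $T$ splits each pair $(r_k,s_k)$. Take a minimal cover and order it from left to right. Then $r_k<r_{k+1}<s_k<s_{k+1}$. Put $r:=r_1<r_*$ and $s:=s_n>s_*$. By Lemma \ref{weighted.lem2} and induction, $T$ splits $(r,s_k)$ for every $k$. Hence Lemma \ref{weighted.lem3} applies.

Let $u$ be bounded with compact support, and put $U:=M_ru$ and $V:=M_r(Tu)$. Let $\Lambda>1$ be large and $\theta:=\Lambda^{1-s/r}$. For $\lambda>0$, the open set $\{U>\lambda\}$ is a disjoint union of Whitney cubes $Q$ such that $9Q$ meets its complement. For such a cube put
\[
E_Q:=\{x\in Q:U(x)>\Lambda\lambda,\ V(x)\le\theta\lambda\}.
\]
If $\Lambda$ exceeds a dimensional constant, then $M_r(u\one_{9Q})>\Lambda\lambda$ on $E_Q$. If $E_Q$ is not empty, apply Lemma \ref{weighted.lem3} to $9Q$ with $a=\theta\lambda$ and $b=\lambda$. Since $M_r$ is of weak types $(r,r)$ and $(s,s)$,
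\[
|E_Q|\le C\big((\theta/\Lambda)^r+\Lambda^{-s}\big)|Q|=2C\Lambda^{-s}|Q|.
\]
H\"older's inequality and $w\in RH_{(s_*/p)'}$ give $w(E_Q)\le C(|E_Q|/|Q|)^{p/s_*}w(Q)$. Summing over $Q$, we obtain
\[
w(\{U>\Lambda\lambda\})\le C\Lambda^{-ps/s_*}w(\{U>\lambda\})+w(\{V>\theta\lambda\}).
\]
Integration against $p\lambda^{p-1}d\lambda$ gives
\[
\Lambda^{-p}\|U\|_{p,w}^p\le C\Lambda^{-ps/s_*}\|U\|_{p,w}^p+\theta^{-p}\|V\|_{p,w}^p,
\]
with $C$ independent of $\Lambda$. As $w\in A_{p/r}$, the operator $M_r$ is bounded on $L^p_w$; in particular $\|U\|_{p,w}<\infty$. Since $s>s_*$, the first term on the right can be absorbed when $\Lambda$ is large. Thus
\[
\|u\|_{p,w}\le\|U\|_{p,w}\le C\|V\|_{p,w}\le C\|Tu\|_{p,w},
\]
and stability on $L^p_w$ follows by density.

Suppose now that $T$ is invertible on $L^q$ for all $q\in(p_-,p_+)$. Then $T^*$ has stability on $L^q$ for $q\in(p_+',p_-')$. By \cite[Lemma 4.4]{AM}, the dual weight $w^{1-p'}$ satisfies \eqref{class.eq} with $(p_-,p,p_+)$ replaced by $(p_+',p',p_-')$. So $T$ has stability on $L^p_w$ and $T^*$ has stability on its dual space. Hence $T$ is invertible on $L^p_w$.
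\end{proof}

\subsection{Proof of Lemma \ref{weighted.lem1}}

Let $r=q-\epsilon>1$, $s=q+\epsilon$ and
\[
\Phi(\lambda):=\min(\lambda^r,\lambda^s)=\lambda^qe^{-\epsilon|\ln\lambda|}.
\]
It suffices to prove that
\begin{equation}\label{modular.eq}
\int\Phi(|u|)\le C\int\Phi(|Tu|)\quad{\rm for\ all}\ u\in L^r+L^s.
\end{equation}
Indeed, \eqref{modular.eq} is unaffected by rescaling the measure. When $a=b=1$ its right side is bounded, because $\Phi(|f_1+f_2|)\le2^s(|f_1|^r+|f_2|^s)$. We may then take $u_1=u\one_{\{|u|>1\}}$ and $u_2=u-u_1$.

Let $u\ne0$, and put $F:=M(|u|+|Tu|)$ and $\beta:=|\ln F|$. Then $F\in L^r+L^s$, so $\int\Phi(F)<\infty$. By \cite{CR}, the $\BMO$ norm of $\ln F$, and hence that of $\beta$, is bounded by a dimensional constant. The John--Nirenberg inequality gives $\epsilon_0>0$ and $C$, depending only on $d$ and $q$, such that $A_q(e^{t\beta})\le C$ for $|t|\le\epsilon_0$.

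Consequently the operators $T_z:=e^{-z\beta/q}Te^{z\beta/q}$, for complex $|z|\le\epsilon_0$, are bounded on $L^q$ uniformly in $z$ and $u$. The function $z\mapsto\langle T_zf,g\rangle$ is entire when $f$ and $g$ are bounded and vanish outside a bounded set on which $\beta$ is bounded. Such functions are dense in $L^q$ and $L^{q'}$. The Schwarz lemma therefore gives $\|T_\epsilon-T\|_{L^q\to L^q}\le C\epsilon$. For all $\epsilon$ below a threshold independent of $u$, it follows that $T$ has stability on $L^q_w$, where $w:=e^{-\epsilon\beta}$, with a constant independent of $u$.

We have $F^qw=\Phi(F)$ and $|u|+|Tu|\le F$. In particular $u\in L^q_w$. Approximating $u$ by bounded, compactly supported truncations shows that $Tu$ has the same meaning in $L^q_w$ as in $L^r+L^s$. By the weighted maximal theorem and stability on $L^q_w$,
\[
\int\Phi(F)=\int F^qw\le C\int(|u|+|Tu|)^qw\le C\int|Tu|^qw.
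\]
Let $0<\theta<1$. Where $|Tu|\le\theta F$, the last integrand is at most $\theta^q\Phi(F)$. Elsewhere it is at most $\Phi(F)\le\theta^{-s}\Phi(|Tu|)$. For small $\theta$ we conclude that $\int\Phi(F)\le C\int\Phi(|Tu|)$, which implies \eqref{modular.eq}. \qed

\subsection{Proof of Lemma \ref{weighted.lem2}}

After rescaling, $Tu=f_1+f_2$ with $\|f_1\|_r\le1$ and $\|f_2\|_s\le1$. We must bound $L:=\|u\|_{L^r+L^s}$, and we may assume that $L\ge1$. Write $u=u_1+u_2$ with $\|u_1\|_r,\|u_2\|_s\le2L$. The function
\[
g:=Tu_1-f_1=f_2-Tu_2
\]
has norm at most $CL$ in $L^r$ and in $L^s$, and hence in $L^{\tilde r}$ and in $L^{\tilde s}$.

Apply the splitting of $(r,\tilde s)$ to $Tu_1=f_1+g$, and that of $(\tilde r,s)$ to $Tu_2=-g+f_2$. We obtain $u_1=v_1+y_1$ and $u_2=y_2+v_2$ with
\[
\|v_1\|_r+\|v_2\|_s\le C,\qquad\|y_1\|_{\tilde s}+\|y_2\|_{\tilde r}\le CL.
\]
By subtraction, also $\|y_1\|_r+\|y_2\|_s\le CL$. So $y:=y_1+y_2$, and with it $Ty$, has norm at most $CL$ in both $L^{\tilde r}$ and $L^{\tilde s}$.

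On the other hand, $Ty=(f_1-Tv_1)+(f_2-Tv_2)$ has norm at most $C$ in $L^r+L^s$. With $G:=|Ty|$ we thus have
\[
\|G\one_{\{G>1\}}\|_r\le C,\quad\|G\one_{\{G>1\}}\|_{\tilde s}\le CL,\quad
\|G\one_{\{G\le1\}}\|_{\tilde r}\le CL,\quad\|G\one_{\{G\le1\}}\|_s\le C.
\]
The exponent $q$ lies strictly inside both $(r,\tilde s)$ and $(\tilde r,s)$. H\"older's inequality therefore gives $\|Ty\|_q\le CL^\alpha$ for some $\alpha<1$ that depends only on the exponents. By stability on $L^q$,
\[
\|y\|_{L^r+L^s}\le2\|y\|_q\le CL^\alpha.
\]
Since $u=v_1+v_2+y$, we arrive at $L\le C+CL^\alpha$. Hence $L\le C$. \qed

\subsection{Proof of Lemma \ref{weighted.lem3}}

We first record a commutator estimate. If $\chi$ is a compactly supported Lipschitz function and $f$ is bounded with compact support, then
\[
[T,\chi]f(x):=T(\chi f)(x)-\chi(x)Tf(x)=\int K(x,y)(\chi(y)-\chi(x))f(y)\,dy.
\]
To see this, cut $f$ into pieces $f_i$ along a grid of mesh $h$. The formula for $f_i$ holds off the triple of its cell. On the triple, both sides have $L^2$ norm at most $Ch\|f_i\|_2$; for the left side, subtract a constant from $\chi$. The triples have bounded overlap, so we may let $h\to0$.

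By \eqref{size.eq}, $[T,\chi]$ is thus dominated by convolution with $C|x|^{-d}\min(1,|x|)$. Young's inequality gives
\begin{equation}\label{commutator.eq}
\|[T,\chi]f\|_{q_2}\le C\|f\|_{q_1}\quad{\rm if}\ 1<q_1<q_2<\infty\ {\rm and}\ \frac1{q_1}-\frac1{q_2}<\frac1d.
\end{equation}

Conjugating $T$ by a translation and a dilation changes none of its constants. So we may assume that $Q=[-1,1]^d$. Put $R_k:=10^{n-k}Q$. We show by induction on $k=0,\dots,n$ that
\begin{equation}\label{induction.eq}
u\one_{R_k}=v_k+y_k,\qquad\|v_k\|_r\le Ca,\qquad\|y_k\|_{s_k}\le Cb,
\end{equation}
with $v_k$ and $y_k$ supported in $R_k$. The case $k=n$ is the lemma. For $k=0$, take $v_0=0$.

Assume \eqref{induction.eq} for $k-1$. Fix a Lipschitz function $\chi$ that equals one on $R_k$ and is supported in $2R_k$. Put $g:=T(u-u\one_{R_{k-1}})$. Then
\begin{equation}\label{local.eq}
T(\chi u)=\big(\chi Tu+[T,\chi]v_{k-1}\big)+\big([T,\chi]y_{k-1}-\chi g\big).
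\end{equation}
The first bracket has $L^r$ norm at most $Ca$. Here we use the hypothesis on $M_r(Tu)$, the bounded support of $v_{k-1}$, and \eqref{commutator.eq} with $q_2=r$ and $q_1$ slightly smaller.

By \eqref{smooth.eq}, the oscillation of $g$ on $2R_k$ is at most
\[
C\int|u(y)|(1+|y|)^{-d-\delta}\,dy\le Cb.
\]
Also $\|g\|_{L^r(2R_k)}\le\|Tu\|_{L^r(2R_k)}+C\|u\one_{R_{k-1}}\|_r\le Cb$, because $a\le b$. Hence $|g|\le Cb$ on $2R_k$. Together with \eqref{commutator.eq}, this shows that the second bracket in \eqref{local.eq} has $L^{s_k}$ norm at most $Cb$.

Since $T$ splits $(r,s_k)$, the function $\chi u$ has a decomposition with the bounds in \eqref{induction.eq}. Multiplying it by $\one_{R_k}$ completes the induction. \qed

\appendix

\section{Examples generated by a tower of wavelets}

The examples below are variants of the construction of Tchamitchian and Lemari\'e. Let $g_j(x):=\psi^1(2^jx)$, $j\in\ZZ$, be the wavelets attached to the cubes $[0,2^{-j})^d$. Define $U$ by $Ug_j=g_{j+1}$ and by $U=0$ on all other wavelets. By Proposition \ref{discrete.prop}(ii), $U$ belongs to $\cC$, and so does the orthogonal projection $\Pi$ onto the span of the $g_j$. Put
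\[
E_t:=I-2^tU,\qquad t\in{\mathbb R}.
\]

\subsection{Sharpness of the hypotheses}

\begin{prop}\label{example.prop1}
Let $X$ be $H^1$, $\BMO$, or $L^p_w$ with $1<p<\infty$ and $w=|x|^a\in A_p$. Put $\tau=d$, $\tau=0$, or $\tau=(d+a)/p$ respectively. Then $E_t$ is invertible on $X$ for $t\ne\tau$, and $E_\tau$ does not have stability on $X$.
\end{prop}

\begin{proof}
The operator $E_t$ commutes with $\Pi$ and is the identity on its kernel. For $f=\sum_jc_jg_j$ we claim that
\begin{equation}\label{tower.eq}
\|f\|_X\approx\big\|(2^{-j\tau}c_j)_j\big\|_{\ell^p},
\end{equation}
where $p=1$ for $H^1$ and $p=\infty$ for $\BMO$. For these two spaces, this follows from Proposition \ref{discrete.prop}(i) by summing geometric series. For $L^p_w$, the upper bound follows from $|f|\le C\sum_j|c_j|\one_{\{|x|\le C2^{-j}\}}$ and $\tau>0$. The lower bound follows from the weighted maximal theorem, since $|c_j|\le CMf(x)$ for $2^{-j-1}<|x|\le2^{-j}$.

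Under \eqref{tower.eq}, $E_t$ becomes $I-2^{t-\tau}Z$, where $Z$ is the bilateral shift on $\ell^p(\ZZ)$. This operator is invertible for $t\ne\tau$. For $t=\tau$, slowly varying sequences show that it is not bounded below.
\end{proof}

The spaces in Theorem \ref{main.tm}(i) correspond one-to-one to the values $\tau\in[0,d]$. For each of them, $E_\tau$ fails to have stability on that space and is invertible on all the others. Next, a weight $|x|^a\in A_p$ satisfies \eqref{class.eq} exactly when $d/p_+<\tau<d/p_-$. If this fails, then $E_\tau$ satisfies the hypothesis of Theorem \ref{weighted.tm} but has no stability on $L^p_w$.

\subsection{Failure of the canonical left inverse}

\begin{prop}\label{example.prop2}
For every $q\in(1,\infty)$ with $q\ne2$, there is a column $T=(T_1,T_2)$ of operators in $\cC$ that has a left inverse in $\cC$, but for which $(T^*T)^{-1}T^*$ is unbounded on $L^q$.
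\end{prop}

\begin{proof}
Put $\rho:=2^{d/2-d/q}\ne1$, and choose $\kappa>0$ with $\kappa^2(\rho+\rho^{-1}-2)=1$. The column $T:=(I,\kappa E_{d/2})$ has the left inverse $(I,0)$. On $\Pi L^2$ the operator $2^{d/2}U$ is unitary. So under \eqref{tower.eq} with $X=L^q$, the operator $T^*T$ becomes
\[
I+\kappa^2(2I-\rho Z-\rho^{-1}Z^{-1}).
\]
This Laurent polynomial in $Z$ vanishes at $Z=1$, so $T^*T$ has no stability on $L^q$. Therefore $(T^*T)^{-1}$, which is the first entry of $(T^*T)^{-1}T^*$, is unbounded on $L^q$.
\end{proof}

\end{document}
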